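\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\div{\mathrm{div}\,}
\def\E{\mathcal{E}}
\def\tM{\widetilde{M}}
\def\wto{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Renormalized solutions and defect measures for elliptic inclusions with arbitrary Musielak--Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem
\begin{align*}
& -\div A(x,\nabla u)\ni f\quad\text{in}\quad\Omega,\\
& u=0\quad\text{on}\quad\partial\Omega,
\end{align*}
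where $f\in L^1(\Omega)$ and the maximally monotone multifunction $A$ is controlled by an anisotropic, $x$-dependent $N$-function $M$. Known existence theorems require a doubling condition or the modular density of smooth functions. We prove, for every $M$, that there is an entropy solution which satisfies the renormalized equation up to a nonnegative defect measure. The defect is carried by a closed set that depends only on $M$. In particular, a renormalized solution exists if near each point $M$ is doubling, or its conjugate is doubling, or smooth functions are modularly dense. We also show that a failure at a single point can leave the problem with no renormalized solution, even for smooth $f$. The main tool is an approximation by variational inequalities with pointwise gradient constraints.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $\Omega\subset\R^d$ be a bounded open set, let $f\in L^1(\Omega)$, and let $A:\Omega\times\R^d\to2^{\R^d}$ be maximally monotone in its second variable. This article concerns the solvability of
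\begin{align}
& -\div A(x,\nabla u)\ni f\quad\text{in}\quad\Omega,\label{P1}\\
& u=0\quad\text{on}\quad\partial\Omega,\label{P2}
\end{align}
when the growth of $A$ is described by an $N$-function $M(x,\xi)$ which may be nonpolynomial, anisotropic, and only measurable in $x$.

Denkowska, Gwiazda and Kalita \cite{DGK} proved that \eqref{P1}--\eqref{P2} has a \textit{renormalized solution} in two cases. In the first, the conjugate $\tM$ satisfies the $\Delta_2$ condition. In the second, $M$ obeys a balance condition which makes smooth functions modularly dense. Their theorem extends to inclusions the results for equations of \cite{GWWZ} and \cite{GSZ}. As far as we know, later work on renormalized and entropy solutions keeps global hypotheses of this kind, see \cite{book,LYZ}. The balance condition was weakened by Borowski and Chlebicka \cite{BC}. For weak solutions with more regular data, Chlebicka, Karppinen and Li \cite{CKL} assume the density itself and allow lower order terms, while Bul\'{\i}\v{c}ek, Gwiazda, Kalousek and \'Swierczewska-Gwiazda \cite{BGKS} treat systems when one of $M$, $\tM$ satisfies $\Delta_2$. The results known to us that avoid all these hypotheses either concern Euler--Lagrange equations \cite{KK,HHT} or restrict the gap between the lower and the upper growth \cite{Zh09}.

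Doubling and density serve the same purpose. They allow one to test the limit equation with truncations of the solution, and the resulting energy equality identifies the flux. We show that the flux can be identified without this equality, and that the equality itself may be false for every solution.

Our first result, Theorem \ref{thm:defect}, needs neither doubling nor density. It gives an entropy solution in the sense of B\'enilan et al.\ \cite{BBGGPV} which satisfies the renormalized equation up to a nonnegative \textit{defect measure}. For $f\in L^d(\Omega)$ this is a weak solution. The boundary of $\Omega$ is arbitrary, and the bounds on $M$ and $\tM$ need only be integrable in $x$ rather than uniform.

The second result, Theorem \ref{thm:ren}, confines the defect to a closed set $\Sigma_M$ determined by $M$. Thus a renormalized solution exists whenever $\Sigma_M=\emptyset$. This contains the existence theorem of \cite{DGK}, its version under the condition of \cite{BC}, and the case $M\in\Delta_2$. Moreover, different conditions may be used in different parts of $\Omega$. For instance, we cover
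\begin{equation}\label{example}
M(x,\xi)=|\xi|\ln(1+|\xi|)+b_1(x)|\xi|^q+b_2(x)\big(e^{|\xi|^q}-1\big),\qquad q>1,
\end{equation}
with bounded measurable $b_1,b_2\ge0$, provided $b_1$ is bounded away from zero near the support of $b_2$. For such $M$ both doubling conditions and the density can fail at the same time.

The last result, Theorem \ref{thm:counter}, shows that the defect cannot be removed in general. In each dimension $d\ge2$ we construct a problem which meets all assumptions of the existence theorem of \cite{DGK} except the alternative between doubling and balance, has $\Sigma_M=\{0\}$ and smooth $f$, and has no renormalized solution. The two-cone geometry is that of the examples of the Lavrentiev phenomenon in \cite{Zh95,ELM}, see also \cite{BDS}. There the singular point makes weak solutions nonunique. Here it forces the only solution to lose energy.

The proofs of existence rest on two devices. First, we do not regularize $A$. We solve variational inequalities under pointwise gradient constraints which exhaust all bounded functions with gradient in $E_M$, and not only the smooth ones. This is why one solution suits all the local conditions at once. Second, we identify the flux by testing with $T_\delta(u_n-v)$, where $v$ is a fixed Lipschitz function that agrees with the limit on a large set. Such test functions go back to Boccardo and Murat \cite{BM} and to the div-curl inequality of Dolzmann, Hungerb\"uhler and M\"uller \cite{DHM}. What we observe is that they require no relation between the integrability of the gradient and that of the flux. The definition of $\Sigma_M$ is a local variant of the complementary systems of Gossez \cite{Gos}. Renormalized solutions with a defect measure are known in kinetic theory \cite{AV}, and a singular part of the limit energy appears for elliptic equations in \cite{Zh09}.

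\section{Main results.}\label{sec:main}

\noindent The notions of an $N$-function and of a stable $N$-function, the $\Delta_2$ condition, the spaces $L_M$ and $E_M$, and modular convergence are explained in Appendix \ref{appA}.

\medskip

\noindent\textbf{Assumptions.} We impose the following conditions on $A$.
\begin{itemize}
\item[(A1)] For each closed $D\subset\R^d$ the set $\{(x,\xi):A(x,\xi)\cap D\ne\emptyset\}$ belongs to the product of the Lebesgue $\sigma$-algebra of $\Omega$ and the Borel $\sigma$-algebra of $\R^d$.
\item[(A2)] $A(x,\cdot)$ is maximally monotone for a.e.\ $x\in\Omega$.
\item[(A3)] There are an $N$-function $M$, a constant $c\in(0,1]$ and $0\le m\in L^1(\Omega)$ such that
$$
\xi\cdot\eta\ge M(x,c\xi)+\tM(x,c\eta)-m(x)\quad\text{for a.e. }x\in\Omega,\text{ all }\xi\in\R^d\text{ and all }\eta\in A(x,\xi).
$$
\end{itemize}
In \cite{DGK} the $N$-function is stable, and in place of (A3) it is assumed that
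\begin{equation}\label{A3old}
\xi\cdot\eta\ge c_A\big(M(x,\xi)+\tM(x,\eta)\big)-m(x),\qquad c_A\in(0,1].
\end{equation}
By convexity, this implies (A3) with $c=c_A$.

\medskip

\noindent\textbf{Solutions with defect and their existence.} Put $T_kt=\max\{-k,\min\{t,k\}\}$ and
$$
V_0^M=\{v\in W_0^{1,1}(\Omega):\nabla v\in L_M\}.
$$
By $W_0^{1,\infty}(\Omega)$ we mean the Lipschitz functions on $\overline\Omega$ that vanish on $\partial\Omega$. If $T_ku\in V_0^M$ for all $k>0$, then $\nabla u$ denotes the field equal to $\nabla T_ku$ on $\{|u|<k\}$.

\begin{definition}\label{def:ren}
Let $u:\Omega\to\R$ and $\alpha:\Omega\to\R^d$ be measurable, and let $\mu$ be a nonnegative Borel measure on $\Omega\times\R$. The triple $(u,\alpha,\mu)$ is a \textit{renormalized solution with defect} of \eqref{P1}--\eqref{P2} if the following hold.
\begin{itemize}
\item[1.] For all $k>0$ we have $T_ku\in V_0^M$, $\alpha\chi_{\{|u|<k\}}\in L_{\tM}$ and $\mu(\Omega\times[-k,k])<\infty$.
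\item[2.] $\alpha(x)\in A(x,\nabla u(x))$ a.e., and for all $h\in C_c^1(\R)$ and $w\in W_0^{1,\infty}(\Omega)$
\begin{equation}\label{ren}
\int_\Omega\alpha\cdot\nabla(h(u)w)\,dx+\int_{\Omega\times\R}h'(t)w(x)\,d\mu(x,t)=\int_\Omega fh(u)w\,dx.
\end{equation}
\item[3.] As $l\to\infty$,
\begin{equation}\label{rad}
\int_{\{l<|u|<l+1\}}\alpha\cdot\nabla u\,dx\to0\qquad\text{and}\qquad\mu\big(\Omega\times\{l\le|t|\le l+1\}\big)\to0.
\end{equation}
\end{itemize}
If $\mu=0$, then $u$ is called a \textit{renormalized solution}. This is the notion used in \cite{DGK}.
\end{definition}

\begin{remark}\label{rem:mu}
The pair $(u,\alpha)$ determines $\mu$. Indeed, \eqref{ren} determines the measure $\mu_w(B)=\int_{\Omega\times B}w\,d\mu$ on $\R$ up to a multiple of the Lebesgue measure, and \eqref{rad} fixes this multiple. In particular, if the middle term of \eqref{ren} vanishes for a given $w$ and all $h$, then $\mu_w=0$.
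\end{remark}

The first theorem is proved in Section \ref{sec:defect}.

\begin{theorem}\label{thm:defect}
Let $f\in L^1(\Omega)$ and assume (A1)--(A3). Then \eqref{P1}--\eqref{P2} has a renormalized solution with defect $(u,\alpha,\mu)$ which is also an entropy solution, that is,
\begin{equation}\label{entropy}
\int_\Omega\alpha\cdot\nabla T_k(u-v)\,dx\le\int_\Omega fT_k(u-v)\,dx\quad\text{for all }k>0\text{ and }v\in W_0^{1,\infty}(\Omega).
\end{equation}
If $f\in L^d(\Omega)$, then it is a weak solution: $u\in V_0^M$, $\alpha\in L_{\tM}$, and $\int_\Omega\alpha\cdot\nabla w\,dx=\int_\Omega fw\,dx$ for all $w\in W_0^{1,\infty}(\Omega)$.
\end{theorem}

\noindent\textbf{Existence of renormalized solutions.} Define
$$
\E=\{v\in W_0^{1,1}(\Omega)\cap L^\infty(\Omega):\nabla v\in E_M\}.
$$
We call $\{v_j\}\subset\E$ an \textit{approximating sequence} for a function $v$ if $v_j\to v$ a.e., $\{v_j\}$ is bounded in $L^\infty(\Omega)$, and $\{\nabla v_j\}$ is bounded in $L_M$. By Lemma \ref{lem:N}(b), we then have $v\in V_0^M$ and $\nabla v_j\wto\nabla v$ in $L^1$. We call the sequence \textit{exact} if, in addition,
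$$
\int_\Omega\sigma\cdot\nabla v_j\,dx\to\int_\Omega\sigma\cdot\nabla v\,dx\quad\text{for every }\sigma\in L_{\tM}.
$$

\begin{definition}\label{def:regular}
A point of $\Omega$ is \textit{regular} if it has an open neighborhood $U\subset\Omega$ with the following property: each function with compact support in $U$ that has an approximating sequence also has an exact one. The remaining points form a relatively closed subset of $\Omega$, denoted by $\Sigma_M$.
\end{definition}

Regularity can be checked by means of the following conditions on an open set $U\subset\Omega$.
\begin{itemize}
\item[(L1)] $\tM$ satisfies $\Delta_2$ on $U$.
\item[(L2)] $M$ satisfies $\Delta_2$ on $U$.
\item[(L3)] For each $v\in V_0^M\cap L^\infty(\Omega)$ with compact support in $U$ there are $v_j\in C_c^\infty(\Omega)$ such that $\nabla v_j\to\nabla v$ modularly.
\end{itemize}
The next theorem is proved in Section \ref{sec:ren}.

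\begin{theorem}\label{thm:ren}
The solution in Theorem \ref{thm:defect} can be chosen so that
$$
\mu\big((\Omega\setminus\Sigma_M)\times\R\big)=0.
$$
An open set satisfying one of (L1)--(L3) does not meet $\Sigma_M$. Consequently, if $\Sigma_M=\emptyset$, and in particular if $\Omega$ is covered by open sets each of which satisfies one of (L1)--(L3), then \eqref{P1}--\eqref{P2} has a renormalized solution for every $f\in L^1(\Omega)$ and every $A$ satisfying (A1)--(A3).
\end{theorem}

\begin{remark}
Condition (C1) of \cite{DGK} is (L1) with $U=\Omega$. On a Lipschitz domain, condition (C2) of \cite{DGK} implies (L3) with $U=\Omega$, see \cite[Appendix A]{DGK}, and so does condition (B) of \cite[Theorem 1]{BC}. Hence Theorem \ref{thm:ren} contains the existence theorem of \cite{DGK}. That it goes strictly further is checked for \eqref{example} in Remark \ref{rem:example}.
\end{remark}

\noindent\textbf{Nonexistence of renormalized solutions.} The following theorem, proved in Section \ref{sec:counter}, shows that one point of $\Sigma_M$ can be an obstruction.

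\begin{theorem}\label{thm:counter}
Let $d\ge2$, $1<p<d<q$ and $\Omega=B(0,1)$. There is a stable isotropic $N$-function $M$ with
$$
C^{-1}|\xi|^p-C\le M(x,\xi)\le C(1+|\xi|^q),
$$
such that $M$ and $\tM$ satisfy $\Delta_2$ outside each neighborhood of the origin, and there are data
$$
A_1=\nabla_\xi M,\quad f_1\in L^1(\Omega),\qquad\text{and}\qquad A_2,\quad f_2\in C_c^\infty(\Omega),
$$
with the following properties. Each $A_i$ is a single-valued, strictly monotone Carath\'eodory map satisfying \eqref{A3old}. For each $i$, the problem \eqref{P1}--\eqref{P2} with data $A_i,f_i$ has exactly one renormalized solution with defect. It is a bounded weak solution, and its defect is
$$
\mu_0=\delta_0\otimes\chi_{[-1,1]}(t)\,dt.
$$
In particular, neither problem has a renormalized solution.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:defect}, these solutions are entropy solutions. So an entropy solution need not be renormalized. We do not claim that every $M$ with $\Sigma_M\ne\emptyset$ admits such an example, and we leave this question open.
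\end{remark}

\section{Multivalued term and the constrained problem.}\label{sec:multi}

\noindent\textbf{Consequences of (A1)--(A3).} Let $\eta\in A(x,\xi)$. The Fenchel--Young inequality and convexity give $\xi\cdot\eta\le\frac12\tM(x,c\eta)+M(x,2\xi/c)$. So (A3) yields
\begin{equation}\label{growth}
\tM(x,c\eta)\le2m(x)+2M(x,2\xi/c).
\end{equation}
As $\tM(x,\cdot)$ is superlinear, $A(x,\cdot)$ maps bounded sets to bounded sets. By maximality, its graph is closed and its values are convex. The values are also nonempty. Indeed, by Minty's theorem \cite[Chapter 12]{RW} we can write $\xi=\xi_\epsilon+\epsilon\eta_\epsilon$ with $\eta_\epsilon\in A(x,\xi_\epsilon)$. Then $\xi\cdot\eta_\epsilon\ge\tM(x,c\eta_\epsilon)-m(x)$, so $\eta_\epsilon$ stays bounded as $\epsilon\to0$, and any cluster point lies in $A(x,\xi)$.

By (A1) and the Kuratowski--Ryll-Nardzewski theorem, there is a jointly measurable selection $a(x,\xi)\in A(x,\xi)$, which we fix. This is our only use of (A1). By \eqref{growth}, $a(\cdot,z)\in L_{\tM}$ for each $z\in\R^d$. We will use the following standard form of the Minty trick.

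\begin{lemma}\label{lem:minty}
For a.e.\ $x$ and all $\xi,\eta\in\R^d$, if $(\eta-a(x,z))\cdot(\xi-z)\ge0$ for every $z\in\mathbb{Q}^d$, then $\eta\in A(x,\xi)$.
\end{lemma}
\begin{proof}
Given a unit vector $e$, take rational $z_j\to\xi$ with $(z_j-\xi)/|z_j-\xi|\to e$. A subsequence of $a(x,z_j)$ converges to some $\beta\in A(x,\xi)$, and $\beta\cdot e\ge\eta\cdot e$. Hence $\eta$ cannot be strictly separated from the closed convex set $A(x,\xi)$.
\end{proof}

\begin{remark}
If $F\in E_{\tM}$, then $A-F$ satisfies (A2), has the selection $a-F$, and satisfies (A3) with the constant $c/2$ and the function $m+\tM(\cdot,2F/c)+\tM(\cdot,cF)$. So Theorems \ref{thm:defect} and \ref{thm:ren} apply to right-hand sides $f-\div F$ as well.
\end{remark}

\noindent\textbf{The constrained problem.} By Lemma \ref{lem:N}(d), there is a sequence $\{\phi_i\}$ which is dense in $\{v\in\E:\|v\|_\infty\le1\}$ for the norm $\|\nabla v\|_{L_M}$. Define
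$$
C_n(x)=\overline{B(0,n)}+\sum_{i=1}^n[-n,n]\,\nabla\phi_i(x),\qquad K_n=\{v\in W_0^{1,1}(\Omega):\nabla v(x)\in C_n(x)\text{ a.e.}\}.
$$
The sets $C_n(x)$ are compact, convex and symmetric. By convexity and Lemma \ref{lem:N}(a), for each $\lambda>0$ the functions $|\xi|$ and $M(x,\lambda\xi)$ are bounded on $C_n(x)$ by an integrable function of $x$. Therefore $K_n$ is convex and weakly compact in $W_0^{1,1}(\Omega)$, and its elements have gradients in $E_M$. Moreover, by \eqref{growth} and the Fenchel--Young inequality, there is $G_n\in L^1(\Omega)$ such that
\begin{equation}\label{Gn}
\tM(x,c\eta)+|\eta|+|\eta\cdot\zeta|\le G_n(x)\quad\text{whenever }\xi,\zeta\in C_n(x)\text{ and }\eta\in A(x,\xi).
\end{equation}
Put $f_n=T_nf$. The next lemma follows the classical scheme of Debrunner and Flor \cite{DF}.

\begin{lemma}\label{lem:VI}
There are $u_n\in K_n$ and a measurable selection $\alpha_n$ of $A(\cdot,\nabla u_n)$ such that
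\begin{equation}\label{VI}
\int_\Omega\alpha_n\cdot\nabla(v-u_n)\,dx\ge\int_\Omega f_n(v-u_n)\,dx\quad\text{for all }v\in K_n.
\end{equation}
\end{lemma}
\begin{proof}
Write $\Gamma(\beta,\psi)=\int_\Omega(\beta\cdot\nabla\psi-f_n\psi)\,dx$. For $v\in K_n$ let
$$
Z_v=\{y\in K_n:\Gamma(a(\cdot,\nabla v),v-y)\ge0\}.
$$
This set is convex, and closed by \eqref{Gn} and dominated convergence. Hence it is weakly closed. Given $w_1,\dots,w_N\in K_n$, put $B_{ij}=\Gamma(a(\cdot,\nabla w_i),w_i-w_j)$. Monotonicity gives $B_{ij}+B_{ji}\ge0$, so $\sum_{i,j}\lambda_i\lambda_jB_{ij}\ge0$ for each probability vector $\lambda$. By Proposition \ref{prop:minimax}, some probability vector satisfies $\sum_jB_{ij}\lambda_j\ge0$ for all $i$. This means that $\sum_j\lambda_jw_j\in\bigcap_iZ_{w_i}$. By compactness, there is $u_n\in\bigcap_{v\in K_n}Z_v$.

Let $S$ be the set of measurable selections of $A(\cdot,\nabla u_n)$. It is convex, closed in $L^1$ and dominated by $G_n$, hence weakly compact. Fix $v\in K_n$. For $s\in(0,1)$ put $v_s=u_n+s(v-u_n)$ and $\beta_s=a(\cdot,\nabla v_s)$. Since $u_n\in Z_{v_s}$, we have $\Gamma(\beta_s,v-u_n)\ge0$. By \eqref{Gn} and Lemma \ref{lem:N}(b), along a sequence $s\to0$ there is $\beta\in L_{\tM}$ such that $\beta_s\cdot\zeta\wto\beta\cdot\zeta$ in $L^1$ for all $\zeta\in E_M$. Thus $\Gamma(\beta,v-u_n)\ge0$, and for $z\in\mathbb{Q}^d$
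$$
0\le(\beta_s-a(\cdot,z))\cdot(\nabla v_s-z)\wto(\beta-a(\cdot,z))\cdot(\nabla u_n-z)\quad\text{in }L^1(\Omega).
$$
By Lemma \ref{lem:minty}, $\beta\in S$. We have shown that $\max_{\beta\in S}\Gamma(\beta,v-u_n)\ge0$ for every $v\in K_n$.

On $S\times K_n$ the function $\Gamma(\beta,v-u_n)$ is affine in each variable and, by \eqref{Gn}, norm continuous in each variable. So it is separately weakly continuous, and Proposition \ref{prop:minimax} gives one $\alpha_n\in S$ that works for all $v$.
\end{proof}

Because the constraint is pointwise, nonlinear test functions are admissible.

\begin{lemma}\label{lem:test}
Let $\psi\in W_0^{1,1}(\Omega)$ satisfy $\nabla\psi=\theta\nabla u_n+\zeta$, where $0\le\theta\in L^\infty(\Omega)$ and $\zeta(x)\in\theta(x)C_n(x)$ a.e. Then
$$
\int_\Omega\alpha_n\cdot\nabla\psi\,dx\le\int_\Omega f_n\psi\,dx.
$$
\end{lemma}
\begin{proof}
For $L>\|\theta\|_\infty$, the gradient of $u_n-\psi/L$ equals $(1-\theta/L)\nabla u_n-\zeta/L$, which lies in $C_n(x)$ a.e. Take $v=u_n-\psi/L$ in \eqref{VI}.
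\end{proof}

\section{Proof of Theorem \ref{thm:defect}: existence with a defect.}\label{sec:defect}

We pass to the limit in the solutions $(u_n,\alpha_n)$ of Lemma \ref{lem:VI}, without relabeling subsequences. For $l>0$ we fix an even function $h_l\in C_c^1(\R)$ which equals $1$ on $[0,l]$, is nonincreasing on $[l,l+1]$, vanishes on $[l+1,\infty)$, and satisfies $|h_l'|\le2$.

\medskip

\noindent\textit{Step 1. A priori estimates.} Let $v\in W_0^{1,\infty}(\Omega)$, $n\ge\|\nabla v\|_\infty$ and $k>0$. Lemma \ref{lem:test} applies to $\psi=T_k(u_n-v)$ with $\theta=\chi_{\{|u_n-v|<k\}}$ and $\zeta=-\theta\nabla v$. It gives
\begin{equation}\label{entn}
\int_{\{|u_n-v|<k\}}\alpha_n\cdot\nabla(u_n-v)\,dx\le\int_\Omega f_nT_k(u_n-v)\,dx\le k\|f\|_1.
\end{equation}
Taking $v=0$ and using (A3), we get
\begin{equation}\label{apriori}
\int_{\{|u_n|<k\}}\big(M(x,c\nabla u_n)+\tM(x,c\alpha_n)\big)\,dx\le k\|f\|_1+\|m\|_1.
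\end{equation}
By the Poincar\'e inequality and Lemma \ref{lem:N}(a), for every $R>0$
$$
k\,|\{|u_n|\ge k\}|\le C\|\nabla T_ku_n\|_1\le\frac{C}{cR}\big(k\|f\|_1+\|m\|_1+\|g_R\|_1\big).
$$
We divide by $k$, let $k\to\infty$, and then let $R\to\infty$. It follows that
\begin{equation}\label{level}
\lim_{k\to\infty}\sup_n|\{|u_n|\ge k\}|=0.
\end{equation}

\noindent\textit{Step 2. Weak limits.} By the Rellich theorem and a diagonal argument, we may assume that $T_ku_n$ converges a.e.\ for every $k\in\mathbb{N}$. So $u_n\to u$ a.e., and $u$ is finite a.e.\ by \eqref{level}. By \eqref{apriori} and Lemma \ref{lem:N}(b), for every $k>0$
$$
T_ku\in V_0^M\qquad\text{and}\qquad\nabla T_ku_n\wto\nabla T_ku\quad\text{in }L^1.
$$
Likewise, we may assume that $\alpha_n\chi_{\{|u_n|<k\}}\wto\alpha^k\in L_{\tM}$ in $L^1$ for every $k\in\mathbb{N}$. By Proposition \ref{prop:product}, $\alpha^j=\alpha^k$ on $\{|u|<k\}$ for $j\ge k$. So there is a measurable field $\alpha$ equal to $\alpha^k$ on $\{|u|<k\}$ for all $k$.

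Suppose that the functions $\theta_n$ are uniformly bounded, converge to $\theta$ a.e., and vanish on $\{|u_n|>k\}$ for a fixed $k$. Then Proposition \ref{prop:product} and Lemma \ref{lem:N}(b) give
\begin{equation}\label{flux}
\theta_n\alpha_n\cdot\zeta\wto\theta\alpha\cdot\zeta\quad\text{in }L^1(\Omega)\quad\text{for every }\zeta\in E_M.
\end{equation}

Put $\beta=a(\cdot,\nabla u)$. By the Egorov theorem, there are measurable sets $F_1\subset F_2\subset\dots$ with $|\Omega\setminus F_j|\to0$ such that on each $F_j$ the convergence $u_n\to u$ is uniform and $u$, $\nabla u$, $\beta$ are bounded. On $F_j$ the functions $u_n$ are uniformly bounded for large $n$. Hence
\begin{equation}\label{onF}
\nabla u_n\wto\nabla u\quad\text{and}\quad\alpha_n\wto\alpha\quad\text{in }L^1(F_j).
\end{equation}

\noindent\textit{Step 3. Comparison with Lipschitz functions.} Let $e_n=(\alpha_n-\beta)\cdot(\nabla u_n-\nabla u)$, which is nonnegative by monotonicity. Fix $v\in W_0^{1,\infty}(\Omega)$ and put $E=\{u=v\}$, so that $\nabla u=\nabla v$ a.e.\ on $E$. We claim that
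\begin{equation}\label{key}
\lim_{n\to\infty}\int_{E\cap F_i}e_n\,dx=0\quad\text{for every }i.
\end{equation}
By (A3) and the Fenchel--Young inequality,
$$
\alpha_n\cdot\nabla(u_n-v)\ge-G,\qquad\text{where }G=m+M(\cdot,\nabla v/c)\in L^1(\Omega).
$$
Fix $j\ge i$ and $\delta>0$. For large $n$ we have $E\cap F_j\subset\{|u_n-v|<\delta\}$. So \eqref{entn} with $k=\delta$ yields
$$
\int_{E\cap F_j}\alpha_n\cdot(\nabla u_n-\nabla u)\,dx\le\delta\|f\|_1+\int_{\{|u_n-v|<\delta\}\setminus(E\cap F_j)}G\,dx.
$$
Since $\beta$ is bounded on $F_j$, \eqref{onF} gives $\int_{E\cap F_j}\beta\cdot(\nabla u_n-\nabla u)\,dx\to0$. Using $e_n\ge0$ and the Fatou lemma, we obtain
$$
\limsup_{n\to\infty}\int_{E\cap F_i}e_n\,dx\le\delta\|f\|_1+\int_{\{|u-v|\le\delta\}\setminus(E\cap F_j)}G\,dx.
$$
As $\delta\to0$, the right-hand side tends to $\int_{E\setminus F_j}G\,dx$, and this tends to zero as $j\to\infty$. This proves \eqref{key}.

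\medskip

\noindent\textit{Step 4. Identification of the flux.} We apply Proposition \ref{prop:lusin} to $T_ku$ with large $k$. This gives $v^i\in W_0^{1,\infty}(\Omega)$ with $|\{u\ne v^i\}|<1/i$. The sets
$$
D_j=F_j\cap\bigcup_{i\le j}\{u=v^i\}
$$
increase and exhaust $\Omega$ up to a null set. By \eqref{key}, $e_n\to0$ in $L^1(D_j)$. Together with \eqref{onF}, this shows that
\begin{equation}\label{biting}
\alpha_n\cdot\nabla u_n=e_n+\beta\cdot(\nabla u_n-\nabla u)+\alpha_n\cdot\nabla u\wto\alpha\cdot\nabla u\quad\text{in }L^1(D_j).
\end{equation}
For $z\in\mathbb{Q}^d$ we deduce that
$$
0\le(\alpha_n-a(\cdot,z))\cdot(\nabla u_n-z)\wto(\alpha-a(\cdot,z))\cdot(\nabla u-z)\quad\text{in }L^1\big(D_j\cap\{|a(\cdot,z)|\le j\}\big).
$$
By Lemma \ref{lem:minty}, $\alpha\in A(\cdot,\nabla u)$ a.e.\ in $\Omega$.

We record one more consequence of \eqref{biting}. If $\theta_n\ge0$ are uniformly bounded and $\theta_n\to\theta$ a.e., then
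\begin{equation}\label{lsc}
\int_\Omega\theta\,\alpha\cdot\nabla u\,dx\le\liminf_{n\to\infty}\int_\Omega\theta_n\,\alpha_n\cdot\nabla u_n\,dx.
\end{equation}
Indeed, the functions $\theta_n(\alpha_n\cdot\nabla u_n+m)$ are nonnegative, and by Proposition \ref{prop:product} they converge weakly in $L^1(D_j)$. It remains to let $j\to\infty$ by monotone convergence.

\medskip

\noindent\textit{Step 5. Entropy inequality.} Fix $v\in W_0^{1,\infty}(\Omega)$. For all but countably many $k$ the set $\{|u-v|=k\}$ is null, and then $\chi_{\{|u_n-v|<k\}}\to\chi_{\{|u-v|<k\}}$ a.e. For such $k$, we pass to the limit in \eqref{entn} by \eqref{flux} and \eqref{lsc} and obtain \eqref{entropy}. The other values of $k$ are reached from below by dominated convergence.

\medskip

\noindent\textit{Step 6. The defect measure.} Let $\mathcal{H}$ be the vector space of functions
$$
H(x,t)=\gamma(t)+\sum_{i=1}^Nw_i(x)\eta_i(t),
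$$
where $N\in\mathbb{N}$, $w_i\in W_0^{1,\infty}(\Omega)$, $\eta_i\in C_c^1(\R)$, and $\gamma\in C^1(\R)$ satisfies $\gamma(0)=0$ and $\gamma'\in C_c(\R)$. Define the linear functional
$$
\Lambda(H)=\int_\Omega fH(x,u)\,dx-\int_\Omega\alpha\cdot\nabla[H(x,u)]\,dx.
$$
We claim that $\Lambda(H)\ge0$ if $\partial_tH\ge0$.

Choose $k$ such that all $\eta_i$ vanish outside $[-k,k]$. Put $\gamma_0(t)=\int_0^th_k(s)\,ds$ and $H_\epsilon=H+\epsilon\gamma_0$ for $\epsilon>0$. The function $\psi=H_\epsilon(\cdot,u_n)$ belongs to $W_0^{1,1}(\Omega)$, and $\nabla\psi=\theta_n\nabla u_n+\zeta_n$ with
$$
\theta_n=\partial_tH_\epsilon(x,u_n)\ge\epsilon\chi_{\{|u_n|\le k\}},\qquad\zeta_n=\sum_i\eta_i(u_n)\nabla w_i.
$$
Thus $|\zeta_n|\le C\theta_n/\epsilon$ with $C$ independent of $n$, and Lemma \ref{lem:test} applies for $n\ge C/\epsilon$. Letting $n\to\infty$ with the help of \eqref{flux} and \eqref{lsc}, we get $\Lambda(H_\epsilon)\ge0$. The claim follows as $\epsilon\to0$.

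Applying the claim to $\pm H$, we see that $\Lambda(H)=0$ if $\partial_tH=0$. So $\partial_tH\mapsto\Lambda(H)$ is a well defined positive functional on the subspace $\partial_t\mathcal{H}$ of $C_c(\overline\Omega\times\R)$. This subspace contains every $h_k(t)$. By Proposition \ref{prop:riesz}, there is a nonnegative Radon measure $\overline\mu$ on $\overline\Omega\times\R$ such that
\begin{equation}\label{rep}
\Lambda(H)=\int_{\overline\Omega\times\R}\partial_tH\,d\overline\mu\quad\text{for all }H\in\mathcal{H}.
\end{equation}
Let $\mu$ be its restriction to $\Omega\times\R$. Taking $H=w(x)h(t)$ gives \eqref{ren}.

\medskip

\noindent\textit{Step 7. Behavior at high levels.} For $l\ge1$ use \eqref{rep} with $H=\gamma(t)$, where $0\le\gamma'\le1$, $\gamma'=1$ on $\{l\le|t|\le l+1\}$, and $\gamma'=0$ outside $\{l-1<|t|<l+2\}$. Since $\alpha\cdot\nabla u+m\ge0$, we obtain
$$
\int_{\{l<|u|<l+1\}}(\alpha\cdot\nabla u+m)\,dx+\mu\big(\Omega\times\{l\le|t|\le l+1\}\big)\le\int_{\{|u|>l-1\}}(3|f|+m)\,dx.
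$$
Both terms on the left are nonnegative, and the right-hand side tends to zero. This gives \eqref{rad}.

\medskip

\noindent\textit{Step 8. Data in $L^d(\Omega)$.} By \eqref{entropy} with $v=0$, (A3), and the Sobolev inequality,
$$
\int_{\{|u|<k\}}\big(M(x,c\nabla u)+\tM(x,c\alpha)\big)\,dx\le\|m\|_1+C\|f\|_d\|\nabla T_ku\|_1.
$$
By Lemma \ref{lem:N}(a) with large $R$, the last term is at most $\frac12\int_\Omega M(x,c\nabla T_ku)\,dx+C'$, with $C'$ independent of $k$. Letting $k\to\infty$, we get $\nabla u\in L_M$ and $\alpha\in L_{\tM}$. Then $T_ku\to u$ in $W_0^{1,1}(\Omega)$, so $u\in V_0^M$. The weak formulation follows from \eqref{ren} with $h=h_l$ and \eqref{rad} as $l\to\infty$. \qed

\section{Proof of Theorem \ref{thm:ren}: vanishing of the defect.}\label{sec:ren}

We keep the solution constructed in Section \ref{sec:defect}.

\medskip

\noindent\textit{Step 1. Test functions from $\E$.} Put $\omega_l=\int_{\{|u|\ge l\}}(|f|+4m)\,dx$, so that $\omega_l\to0$ as $l\to\infty$. We prove that
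\begin{equation}\label{Etest}
\Big|\int_\Omega h_l(u)\,(\alpha\cdot\nabla v-fv)\,dx\Big|\le\omega_l\|v\|_\infty\quad\text{for all }v\in\E.
\end{equation}
First let $v=\pm\phi_i$, so that $|v|\le1$. For $\epsilon>0$ set
$$
\psi=h_l(u_n)v+\gamma(u_n),\qquad\gamma(t)=(1-h_l(t))\,\mathrm{sign}\,t+\epsilon T_{l+1}t.
$$
Then $\psi\in W_0^{1,1}(\Omega)$ and $\nabla\psi=\theta\nabla u_n+h_l(u_n)\nabla v$, where
$$
\theta=|h_l'(u_n)|+h_l'(u_n)v+\epsilon\chi_{\{|u_n|<l+1\}}.
$$
We have $\epsilon h_l(u_n)\le\theta\le4\chi_{\{|u_n|>l\}}+\epsilon$. So Lemma \ref{lem:test} applies for $n\ge\max\{i,1/\epsilon\}$. Since $\alpha_n\cdot\nabla u_n\ge-m$, it gives
\begin{align*}
\int_\Omega h_l(u_n)(\alpha_n\cdot\nabla v-f_nv)\,dx&\le\int_\Omega\big(f_n\gamma(u_n)+\theta m\big)\,dx\\
&\le\int_{\{|u_n|>l\}}(|f|+4m)\,dx+\epsilon\big((l+1)\|f\|_1+\|m\|_1\big).
\end{align*}
We let $n\to\infty$, using \eqref{flux} with $\zeta=\nabla v\in E_M$, and then let $\epsilon\to0$. Thus the left-hand side of \eqref{Etest} is at most $\omega_l$ for every $v=\phi_i$. As $h_l(u)\alpha\in L_{\tM}$, this bound extends by density to all $v\in\E$ with $\|v\|_\infty\le1$. Homogeneity gives \eqref{Etest}.

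\medskip

\noindent\textit{Step 2. Regular points carry no defect.} Let $U$ be as in Definition \ref{def:regular}. Take $0\le w\in C_c^\infty(U)$ and $h\in C_c^1(\R)$ supported in $[-k,k]$, and put $v=h(u)w$. The functions $h(u_n)w$ belong to $\E$, and by \eqref{apriori} they form an approximating sequence for $v$. Hence $v$ has an exact approximating sequence $\{v_j\}$. Let $L=\sup_j\|v_j\|_\infty$. Applying \eqref{Etest} to $v_j$ and letting $j\to\infty$, we obtain
$$
\Big|\int_\Omega h_l(u)\,(\alpha\cdot\nabla v-fv)\,dx\Big|\le L\omega_l.
$$
For $l>k$ the factor $h_l(u)$ can be omitted, because $v$ and $\nabla v$ vanish a.e.\ on $\{|u|>k\}$. Letting $l\to\infty$, we find that the middle term of \eqref{ren} is zero. By Remark \ref{rem:mu}, $\mu_w=0$, and therefore $\mu(U\times\R)=0$. Countably many such sets $U$ cover $\Omega\setminus\Sigma_M$, which proves the first assertion.

\medskip

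\noindent\textit{Step 3. The conditions (L1)--(L3).} Let $v$ have compact support in $U$ and an approximating sequence $\{v_j\}$. In each case we produce an exact one.

Assume (L1). Take $\phi\in C_c^\infty(U)$ equal to one on the support of $v$. Then $\{\phi v_j\}$ is an approximating sequence for $v$ whose gradients vanish outside $U$. For $\sigma\in L_{\tM}$ we have $\sigma\chi_U\in E_{\tM}$. So this sequence is exact by Lemma \ref{lem:N}(b).

Assume (L2). Then $\nabla v\in E_M$, so $v\in\E$ and the constant sequence is exact.

Assume (L3), and let $\hat v_j\in C_c^\infty(\Omega)$ be the functions given there. By Lemma \ref{lem:N}(c) and the Poincar\'e inequality, along a subsequence $\hat v_j\to v$ a.e.\ and $\sigma\cdot\nabla\hat v_j\to\sigma\cdot\nabla v$ in $L^1(\Omega)$ for all $\sigma\in L_{\tM}$. For $L>\|v\|_\infty$ we have $\chi_{\{|\hat v_j|<L\}}\to1$ a.e. So $\{T_L\hat v_j\}\subset\E$ is an exact approximating sequence. \qed

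\begin{remark}\label{rem:example}
Consider \eqref{example}, and suppose that $\Omega=U_1\cup U_2$ with $U_1,U_2$ open, $\inf_{U_1}b_1>0$, and $b_2=0$ on $U_2$. Then (L2) holds on $U_2$. Let $Q$ be the sum of the last two terms of \eqref{example}. We have $Q(x,2\xi)\ge2^qQ(x,\xi)$, and $2Q\ge M-C$ on $U_1$. So on $U_1$
$$
M(x,2\xi)\ge2M(x,\xi)+(2^q-2)Q(x,\xi)\ge2\kappa M(x,\xi)-C\quad\text{for some }\kappa>1.
$$
Hence $\tM(x,\kappa\eta)\le2\kappa\tM(x,\eta)+C$, and iteration gives (L1) on $U_1$. Thus $\Sigma_M=\emptyset$.

On the other hand, $M$ fails $\Delta_2$ on $\Omega$ unless $b_2=0$ a.e., and $\tM$ fails it if $b_1=b_2=0$ on a set of positive measure. If $d=2<q$, $0\in U_2$, and $b_1=\chi_{\{|x_2|>|x_1|\}}$ near the origin, then the density fails too, by Zhikov's argument \cite{Zh95}. In the notation of Section \ref{sec:counter}, the field $\sigma=\rho g\,r^{-1}e_r\in L_{\tM}$ is divergence free, while $\int_\Omega\sigma\cdot\nabla(\phi g)\,dx=-2$ and $\phi g\in V_0^M$ for a cutoff function $\phi$ around the origin.
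\end{remark}

\section{Proof of Theorem \ref{thm:counter}: nonexistence.}\label{sec:counter}

We build a solution that has a jump at the origin and also sends a flux through it. The operator is chosen so that no function of finite energy has a larger jump, and no field of finite energy has a larger flux. Monotonicity then rules out all other solutions.

\medskip

\noindent\textit{Step 1. The solution.} Write $r=|x|$ and $e_r=x/r$, and let $\vartheta\in[-\pi/2,\pi/2]$ be the latitude, $x_d=r\sin\vartheta$. Let $S^\pm$ be the caps $\{\pm\vartheta>\pi/4\}$ of the unit sphere. Choose smooth functions $g(\vartheta)$ and $\rho(\vartheta)$ as follows.
\begin{itemize}
\item $g$ is odd and nondecreasing, $g'(0)>0$, and $g=1$ for $\vartheta\ge\pi/4$. In particular, $\min(g^2+g'^2)>0$.
\item $\rho\ge0$ is even and supported in $\{\pi/4<|\vartheta|<\pi/2\}$, and its surface integral over $S^+$ is $1$.
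\end{itemize}
Fix $\nu\in(0,1)$ so small that $p-1<d-1-2\nu$ and $(1-\nu)(q-1)>d-1$. Take $P\in C^\infty((0,1])$ with $P(r)=1+r^\nu$ for $r\le1/2$ and $P=0$ near $r=1$. For $i=1,2$ define
\begin{gather*}
u=P(r)g(\vartheta),\qquad\alpha_i=\lambda_i\nabla u,\qquad\lambda_i=\beta_i(r)+\nu^{-1}\rho(\vartheta)r^{2-d-\nu},\\
\beta_1(r)=r^{2-d+\nu},\qquad\beta_2(r)=e^{-1/r}\beta_1(r).
\end{gather*}
The function $u$ is bounded, smooth away from the origin, and belongs to $W_0^{1,1}(\Omega)$. Since $\rho g'=0$, we have
\begin{equation}\label{alpha}
\alpha_i=\beta_i\nabla u+\rho g\,r^{1-d}e_r\quad\text{for }r\le1/2.
\end{equation}
Put $t_0(x)=|\nabla u(x)|$ and $s_i(x)=|\alpha_i(x)|$, so that $s_2\le s_1$. For $r\le1/2$ we have $t_0^2=\nu^2r^{2\nu-2}g^2+(1+r^\nu)^2r^{-2}g'^2$, whence
\begin{equation}\label{sizes}
\begin{gathered}
C^{-1}r^{\nu-1}\le t_0\le Cr^{-1},\qquad C^{-1}r^{1-d+2\nu}\le s_1\le Cr^{1-d},\\
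t_0s_1\le Cr^{\nu-d},\qquad s_1-s_2\le Cr^{1-d+\nu}.
\end{gathered}
\end{equation}
Moreover, uniformly in the angular variables as $r\to0$,
\begin{equation}\label{asym}
u\to g,\qquad rt_0\to g',\qquad r^{d-1}\alpha_i\to\rho g\,e_r,\qquad r^{d-1}s_i\to\rho.
\end{equation}
Let $f_i=-\div\alpha_i$, computed pointwise for $x\ne0$. The last term of \eqref{alpha} is divergence free there. So $|f_1|\le Cr^{\nu-d}$ and $f_1\in L^1(\Omega)$. Because of the factor $e^{-1/r}$, the function $f_2$ extends to an element of $C_c^\infty(\Omega)$.

\medskip

\noindent\textit{Step 2. The $N$-function and the operators.} By \eqref{sizes} and the choice of $\nu$, there is $r_0\in(0,1/2)$ such that for $r<r_0$ we have $t_0>1$ and $s_1=t_0^{\kappa(x)}$ with $p-1\le\kappa(x)\le q-1$. Define
$$
\varphi_i(x,t)=\begin{cases}
s_i(x)+(t-t_0(x))^{d-1}&\text{if }t\ge t_0(x),\\
t^{\kappa(x)}&\text{if }0\le t<t_0(x),\ i=1\text{ and }r<r_0,\\
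\lambda_i(x)\,t&\text{if }0\le t<t_0(x)\text{ in all other cases.}
\end{cases}
$$
Each $\varphi_i(x,\cdot)$ is continuous and strictly increasing, with $\varphi_i(x,0)=0$. Put
$$
A_i(x,\xi)=\varphi_i(x,|\xi|)\frac{\xi}{|\xi|},\quad A_i(x,0)=0,\qquad M(x,\xi)=\int_0^{|\xi|}\varphi_1(x,t)\,dt.
$$
The $A_i$ are strictly monotone Carath\'eodory maps, $A_1=\nabla_\xi M$, and $A_i(x,\nabla u)=\alpha_i$.

For $r\ge r_0$ the functions $t_0$, $\lambda_1$ and $1/\lambda_1$ are bounded. Distinguishing the cases $t\le t_0$, $t_0<t\le2t_0$ and $t>2t_0$, we find that on all of $\Omega$
$$
C^{-1}t^{q-1}\le\varphi_1\le Ct^{\min\{1,p-1\}}\ \text{ for }t\le1,\qquad C^{-1}t^{p-1}\le\varphi_1\le Ct^{q-1}\ \text{ for }t\ge1.
$$
So $M$ is a stable $N$-function with the stated growth. Outside a neighborhood of the origin, $t_0$ and $s_1$ are bounded, so $C^{-1}|\xi|^d-C\le M\le C(1+|\xi|^d)$. This gives $\Delta_2$ there for $M$ and for $\tM$.

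Let $d'=d/(d-1)$. By the definition of $\varphi_i$,
\begin{equation}\label{excess}
(|\xi|-t_0)_+^d=(|\eta|-s_i)_+^{d'}\le\xi\cdot\eta\quad\text{for }\eta=A_i(x,\xi).
\end{equation}
For $A_1$, condition \eqref{A3old} holds with equality, $c_A=1$ and $m=0$. In particular,
$$
M(\cdot,\nabla u)+\tM(\cdot,\alpha_i)\le t_0s_1\in L^1(\Omega).
$$
Now let $\eta=A_2(x,\xi)$ and $t=|\xi|$. If $t\le t_0$, then $|\eta|\le s_1$, so $M(x,\xi)+\tM(x,\eta)\le t_0s_1$. If $t>t_0$, then $\varphi_1=\varphi_2+s_1-s_2\ge\varphi_2$. So the Young inequality and \eqref{excess} give
\begin{align*}
M(x,\xi)+\tM(x,\eta)&\le t\varphi_1(x,t)\le\xi\cdot\eta+t_0s_1+(t-t_0)(s_1-s_2)\\
&\le2\,\xi\cdot\eta+t_0s_1+(s_1-s_2)^{d'}.
\end{align*}
Hence $A_2$ satisfies \eqref{A3old} with $c_A=1/2$ and $m=t_0s_1+(s_1-s_2)^{d'}$, which is integrable by \eqref{sizes}.

From now on we fix $i$ and write $A,f,\alpha,s$ for $A_i,f_i,\alpha_i,s_i$.

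\medskip

\noindent\textit{Step 3. The defect.} Let $h\in C^1(\R)$ and $w\in W_0^{1,\infty}(\Omega)$. We integrate by parts on $\Omega\setminus B(0,\epsilon)$ and use \eqref{asym}. This gives
$$
\int_\Omega\big(\alpha\cdot\nabla(h(u)w)-fh(u)w\big)\,dx=-\lim_{\epsilon\to0}\int_{\{r=\epsilon\}}h(u)w\,\alpha\cdot e_r\,dS=-w(0)\big(h(1)-h(-1)\big).
$$
So $(u,\alpha,\mu_0)$ is a renormalized solution with defect. The choice $h=1$ shows that it is a weak solution.

\medskip

\noindent\textit{Step 4. Comparison with another solution.} Let $(\bar u,\bar\alpha,\bar\mu)$ be any renormalized solution with defect. Put $k=\|u\|_\infty+1$, fix $l\ge k$, and define
$$
v=T_k\bar u,\qquad\sigma=h_l(\bar u)\bar\alpha,\qquad\tau=\sigma-\alpha,\qquad z=T_1(\bar u-u)=T_1(v-u).
$$
We use \eqref{ren} for $\bar u$ with $h=h_l$ and subtract the weak formulation for $u$. Since $\bar\alpha\cdot\nabla\bar u\ge0$, \eqref{rad} shows that there are numbers $\bar\omega_l\to0$ with
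\begin{equation}\label{tau}
\Big|\int_\Omega\tau\cdot\nabla w\,dx\Big|\le\bar\omega_l\|w\|_\infty\quad\text{for all }w\in W_0^{1,\infty}(\Omega).
\end{equation}
The function $\bar\alpha\cdot\nabla\bar u$ is integrable on $\{|\bar u|<l+1\}$. So \eqref{excess} gives
\begin{equation}\label{Ld}
(|\nabla v|-t_0)_+\in L^d(\Omega),\qquad(|\sigma|-s)_+\in L^{d'}(\Omega).
\end{equation}
On $\{|\bar u-u|<1\}$ we have $h_l(\bar u)=1$. Therefore
$$
\tau\cdot\nabla z=e:=\chi_{\{|\bar u-u|<1\}}(\bar\alpha-\alpha)\cdot(\nabla\bar u-\nabla u)\ge0,
$$
and $e$ does not depend on $l$.

For small $\epsilon$ let $\psi_\epsilon=\min\{1,(r/\epsilon-1)_+\}$. By \eqref{Ld}, on the annulus $\{\epsilon/2<r<1\}$ we have $\tau\in L^{d'}$ and $\psi_\epsilon z\in W_0^{1,d}$. There $\psi_\epsilon z$ is a $W^{1,d}$ limit of compactly supported Lipschitz functions bounded by $1$. So \eqref{tau} holds for $w=\psi_\epsilon z$. It also holds for $w=1-\psi_\epsilon$. Put $Y=\{1<|y|<2\}$ and $\tau_\epsilon(y)=\epsilon^{d-1}\tau(\epsilon y)$. After a change of variables, these two choices give
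\begin{equation}\label{two}
\int_\Omega\psi_\epsilon e\,dx+\int_Yz(\epsilon y)\,\tau_\epsilon\cdot e_r\,dy\le\bar\omega_l,\qquad\Big|\int_Y\tau_\epsilon\cdot e_r\,dy\Big|\le\bar\omega_l.
\end{equation}

\noindent\textit{Step 5. Blow-up at the origin.} Let $v_\epsilon(y)=v(\epsilon y)$ and $\sigma_\epsilon(y)=\epsilon^{d-1}\sigma(\epsilon y)$. The $L^d$ norm of a gradient and the $L^{d'}$ norm of a flux are invariant under this scaling. So \eqref{asym} and \eqref{Ld} imply that, as $\epsilon\to0$,
$$
\big(|\nabla v_\epsilon|-g'/|y|\big)_+\to0\ \text{ in }L^d(Y),\qquad\big(|\sigma_\epsilon|-\rho|y|^{1-d}\big)_+\to0\ \text{ in }L^{d'}(Y).
$$
Also $|v_\epsilon|\le k$. Along a sequence $\epsilon\to0$ we thus have $v_\epsilon\to v_0$ weakly in $W^{1,d}(Y)$ and strongly in $L^d(Y)$, and $\sigma_\epsilon\wto\sigma_0$ in $L^{d'}(Y)$, where
\begin{equation}\label{box}
|\nabla v_0|\le g'/|y|,\qquad|\sigma_0|\le\rho|y|^{1-d}\quad\text{a.e. in }Y.
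\end{equation}
Let $Y^\pm=\{y\in Y:y/|y|\in S^\pm\}$. These sets are connected.

By the first bound in \eqref{box}, $v_0$ is locally Lipschitz and equals a constant $v^\pm$ on $Y^\pm$. Integration along a meridian gives $v^+-v^-\le\int_{-\pi/2}^{\pi/2}g'\,d\vartheta=2$. The functions $z(\epsilon y)$ converge in $L^d(Y)$ to $T_1(v_0-g)$. On $Y^\pm$ this limit equals $z^\pm=T_1(v^\pm\mp1)$, and
$$
z^+\le z^-,\qquad|z^\pm|\le1.
$$

Next, $\tau_\epsilon\wto\tau_0=\sigma_0-\rho g|y|^{1-d}e_r$ in $L^{d'}(Y)$. By the second bound in \eqref{box}, $\tau_0$ vanishes outside $Y^+\cup Y^-$, and $\tau_0\cdot e_r\le0$ on $Y^+$. Hence the numbers $\Phi^\pm=\int_{Y^\pm}\tau_0\cdot e_r\,dy$ satisfy
$$
\Phi^+\le0,\qquad|\Phi^++\Phi^-|\le\bar\omega_l,
$$
the latter by the second part of \eqref{two}. We conclude that
$$
\lim_{\epsilon\to0}\int_Yz(\epsilon y)\,\tau_\epsilon\cdot e_r\,dy=(z^+-z^-)\Phi^++z^-(\Phi^++\Phi^-)\ge-\bar\omega_l.
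$$

\noindent\textit{Step 6. Conclusion.} The first part of \eqref{two} now gives $\int_\Omega e\,dx\le2\bar\omega_l$. Letting $l\to\infty$, we obtain $e=0$ a.e. By strict monotonicity, $\nabla z=0$. Since $z\in W_0^{1,1}(\Omega)$, we get $z=0$, that is, $\bar u=u$. Then $\bar\alpha=\alpha$, and $\bar\mu=\mu_0$ by Remark \ref{rem:mu}. As $\mu_0\ne0$, there is no renormalized solution. \qed

\appendix

\section{$N$-functions and their spaces.}\label{appA}

\noindent\textbf{$N$-functions.} For $M:\Omega\times\R^d\to[0,\infty)$ put $\tM(x,\eta)=\sup_\xi\{\xi\cdot\eta-M(x,\xi)\}$.

\begin{definition}
A Carath\'eodory function $M$ is an \textit{$N$-function} if, for a.e.\ $x$, the function $M(x,\cdot)$ is convex, even and zero only at the origin, and if
$$
M(\cdot,\xi),\ \tM(\cdot,\xi)\in L^1(\Omega)\quad\text{for every }\xi\in\R^d.
$$
It is \textit{stable} if $m_1(|\xi|)\le M(x,\xi)\le m_2(|\xi|)$ for some convex functions $m_1,m_2$ which vanish only at zero and satisfy $m_j(t)/t\to0$ as $t\to0$ and $m_j(t)/t\to\infty$ as $t\to\infty$.
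\end{definition}

The $N$-functions of \cite{DGK} are the stable ones, see \cite[Appendix A]{DGK}. For them the integrability requirement holds automatically. We say that $M$ satisfies $\Delta_2$ on $U$ if there are $C>0$ and $G\in L^1(U)$ such that
$$
M(x,2\xi)\le CM(x,\xi)+G(x)\quad\text{for a.e. }x\in U\text{ and all }\xi\in\R^d.
$$
The same terminology is used for $\tM$.

\medskip

\noindent\textbf{The spaces.} A measurable field $\xi:\Omega\to\R^d$ belongs to $L_M$ if $\int_\Omega M(x,\lambda\xi)\,dx<\infty$ for some $\lambda>0$, and to $E_M$ if this holds for all $\lambda>0$. Both spaces carry the Luxemburg norm. A sequence is bounded in $L_M$ exactly when $\sup_j\int_\Omega M(x,\lambda\xi_j)\,dx<\infty$ for some $\lambda>0$. It converges \textit{modularly} to $\xi$ if $\int_\Omega M(x,\lambda(\xi_j-\xi))\,dx\to0$ for some $\lambda>0$, and in norm if this holds for all $\lambda>0$. Under $\Delta_2$ on $U$, we have $\xi\chi_U\in E_M$ for all $\xi\in L_M$.

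The following facts are standard for stable $N$-functions \cite{book}. We include the proofs because our class is larger.

\begin{lemma}\label{lem:N}
Let $M$ be an $N$-function. The following hold, and (a), (b) remain true with $M$ and $\tM$ interchanged.
\begin{itemize}
\item[(a)] For $R>0$ the function $g_R(x)=\sup_{|\xi|\le R}(M(x,\xi)+\tM(x,\xi))$ is integrable, and $R|\xi|\le M(x,\xi)+g_R(x)$. In particular, bounded fields belong to $E_M$.
\item[(b)] A bounded sequence $\{\xi_j\}$ in $L_M$ is relatively weakly compact in $L^1$. If $\xi_j\wto\xi$ in $L^1$, then $\xi\in L_M$ and $\xi_j\cdot\eta\wto\xi\cdot\eta$ in $L^1(\Omega)$ for all $\eta\in E_{\tM}$.
\item[(c)] If $\xi_j\to\xi\in L_M$ modularly, then a subsequence is bounded in $L_M$ and satisfies $\sigma\cdot\xi_j\to\sigma\cdot\xi$ in $L^1(\Omega)$ for all $\sigma\in L_{\tM}$.
\item[(d)] $E_M$ is separable.
\end{itemize}
\end{lemma}
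\begin{proof}
(a) A convex function on a cube attains its maximum at a vertex, so $g_R\in L^1(\Omega)$. The inequality is the Fenchel--Young inequality for $\xi$ and $R\xi/|\xi|$.

(b) Let $\int_\Omega M(x,\lambda\xi_j)\,dx\le L$ and $\eta\in E_{\tM}$. For measurable $D\subset\Omega$ and $R>0$,
$$
\int_D|\xi_j\cdot\eta|\,dx\le\frac1R\Big(L+\int_D\tM(x,R\eta/\lambda)\,dx\Big).
$$
So $\{\xi_j\cdot\eta\}$ is uniformly integrable. Constant fields $\eta$ and the Dunford--Pettis theorem give the compactness. The functional $\int_\Omega M(x,\lambda\,\cdot)\,dx$ is convex and lower semicontinuous on $L^1$, so $\xi\in L_M$. The convergence of the products is clear for bounded $\eta$. The general case follows from the uniform integrability on the sets $\{|\eta|>R\}$.

(c) Boundedness follows from convexity. Along a subsequence $M(x,\lambda(\xi_j-\xi))\to0$ a.e., so $\xi_j\to\xi$ a.e. If $\tM(\cdot,\lambda'\sigma)\in L^1(\Omega)$, then
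$$
\lambda\lambda'|\sigma\cdot(\xi_j-\xi)|\le\tM(x,\lambda'\sigma)+M(x,\lambda(\xi_j-\xi)),
$$
and the Vitali theorem applies.

(d) By dominated convergence, each $\xi\in E_M$ is the norm limit of $\xi\chi_{\{|\xi|\le j\}}$. A bounded field is the a.e.\ limit of a uniformly bounded sequence of dyadic step fields with rational values. By (a), this convergence holds in norm.
\end{proof}

\section{Classical results used in the proofs.}\label{appB}

The first result follows from the Dunford--Pettis and Egorov theorems.

\begin{proposition}\label{prop:product}
Let $D$ have finite measure. If $\xi_j\wto\xi$ in $L^1(D)$, and the $\theta_j$ are uniformly bounded and converge to $\theta$ a.e., then $\theta_j\xi_j\wto\theta\xi$ in $L^1(D)$.
\end{proposition}

The second is a special case of the minimax theorem of \cite{Sion}.

\begin{proposition}\label{prop:minimax}
Let $S$ and $K$ be nonempty compact convex subsets of Hausdorff topological vector spaces. If $\Gamma:S\times K\to\R$ is affine and continuous in each variable separately, then $\max_S\min_K\Gamma=\min_K\max_S\Gamma$.
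\end{proposition}

The third is the Lusin type approximation of Sobolev functions \cite[Section 6.6]{EG}, applied to the extension by zero and followed by multiplication with a cutoff function.

\begin{proposition}\label{prop:lusin}
For $y\in W_0^{1,1}(\Omega)$ and $\epsilon>0$ there is a Lipschitz function $v$ with compact support in $\Omega$ such that $|\{y\ne v\}|<\epsilon$.
\end{proposition}

The last combines the Hahn--Banach and Riesz representation theorems.

\begin{proposition}\label{prop:riesz}
Let $X$ be a locally compact metric space. Let $V$ be a subspace of $C_c(X)$ such that each element of $C_c(X)$ is majorized by an element of $V$. Then every positive linear functional on $V$ is given by integration against a nonnegative Radon measure on $X$.
\end{proposition}

\end{document}
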